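\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}

\title{The fractional version of Hedetniemi's conjecture for hypergraphs:\\ counterexamples and the exact lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zhu extended Hedetniemi's conjecture to hypergraphs in 1992. In 2011 he proved its fractional version for graphs, $\chi_f(G\times H)=\min\{\chi_f(G),\chi_f(H)\}$.
We show that this equality fails for $r$-uniform hypergraphs for every $r\ge 3$, and we find the inequality that replaces it. All hypergraphs $H_1,\dots,H_q$ satisfy
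\[\frac{1}{\chi_f(H_1\times\dots\times H_q)-1}\le\sum_{i=1}^q\frac{1}{\chi_f(H_i)-1},\]
and this is best possible for every $q$ and for all lower bounds prescribed on the numbers $\chi_f(H_i)$.
In particular, a product of hypergraphs of arbitrarily large fractional chromatic number can have fractional chromatic number arbitrarily close to $1$. We also give a consequence for the ultimate categorical independence ratio.
\end{abstract}

\section{Introduction}\label{sec1}

Hypergraphs in this paper are finite and have at least one edge, and every edge has at least two vertices. A set of vertices is \emph{independent} if it contains no edge. The \emph{fractional chromatic number} $\chi_f(G)$ is the least total weight of a nonnegative weighting of the independent sets of $G$ that covers every vertex with weight at least $1$. Under our conventions $1<\chi_f(G)<\infty$.
The \emph{categorical product} $G\times H$ of two hypergraphs \cite{dw} has vertex set $V(G)\times V(H)$, and a subset is an edge if its two projections are edges of $G$ and of $H$, respectively. This product is associative. For graphs, its independent sets are those of the usual categorical (direct, tensor) product.

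Hedetniemi conjectured that $\chi(G\times H)=\min\{\chi(G),\chi(H)\}$ for graphs, and Zhu \cite{z92} conjectured the same for hypergraphs. The equality was verified for Kneser hypergraphs of the same rank by Hajiabolhassan and Meunier \cite{hm}, and for further families in \cite{aat}, but Shitov \cite{sh} showed that it fails already for graphs.

The fractional chromatic number of graphs behaves better. Tardif proved that
$\chi(G\times H)\ge\frac12\min\{\chi_f(G),\chi_f(H)\}$ in \cite{t01} and that $\chi_f(G\times H)\ge\frac14\min\{\chi_f(G),\chi_f(H)\}$ in \cite{t05}. The equality
\begin{equation}\label{frac}
\chi_f(G\times H)=\min\{\chi_f(G),\chi_f(H)\}
\end{equation}
was obtained by Zhang \cite{zh} for vertex-transitive graphs and by Zhu \cite{z11} for all graphs. Zhu deduced the Burr--Erd\H{o}s--Lov\'asz conjecture from it, and T\'oth \cite{toth} used his method to determine the ultimate categorical independence ratio of every graph.

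The same equality can be asked of any homomorphism-monotone invariant; see the survey \cite{z25}, and \cite{ze1,ze2} for recent negative answers concerning the quantum chromatic number and the Shannon capacity. We consider the fractional form of Zhu's hypergraph conjecture, together with its quantitative version.

\begin{question}\label{equal}
Does (\ref{frac}) hold for every two hypergraphs $G$ and $H$? Does it hold at least for $r$-uniform hypergraphs, for some $r\ge3$?
\end{question}

\begin{question}\label{exact}
For real numbers $k_1,\dots,k_q>1$, what is the value of
\[\Phi(k_1,\dots,k_q)=\inf\{\chi_f(H_1\times\dots\times H_q)\,:\,\chi_f(H_i)\ge k_i\textnormal{ for } i=1,\dots,q\}\,?\]
\end{question}

\noindent We do not know of an earlier paper that states or answers these two questions for hypergraphs. Because of Zhu's theorem, the counterexamples to Hedetniemi's conjecture for graphs do not decide them.

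\medskip

We answer both. Section~\ref{sec2} carries the two ingredients of Zhu's proof over to hypergraphs. In Section~\ref{sec3} we derive a lower bound from them, and then answer Question~\ref{equal} in the negative for every $r\ge3$. Most of the work goes into showing that the lower bound is optimal, which gives our main result:
\[\Phi(k_1,\dots,k_q)=1+\left(\frac1{k_1-1}+\dots+\frac1{k_q-1}\right)^{-1}.\]
For example $\Phi(k,k)=\frac{k+1}{2}$, whereas a product of two graphs with $\chi_f\ge k$ always has $\chi_f\ge k$. Section~\ref{sec4} contains some consequences. One of them is that the ultimate categorical independence ratio of a hypergraph, unlike that of a graph, is not controlled by the expansion of its independent sets.

\section{Zhu's lemmas for hypergraphs}\label{sec2}

We use the notation
\[c(G)=\frac1{\chi_f(G)}\qquad\textnormal{and}\qquad\gamma(G)=\frac{c(G)}{1-c(G)}=\frac1{\chi_f(G)-1}.\]
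Thus $c(G)$ is the largest $c$ for which some random independent set contains each vertex with probability at least $c$. By linear programming duality,
\begin{equation}\label{dual}
c(G)=\min_w\,\max\{w(I)\,:\,I\textnormal{ is independent in }G\},
\end{equation}
where $w$ runs over the probability measures on $V(G)$. A measure attaining the minimum is called \emph{optimal}.

A \emph{homomorphism} $G\to H$ is a map of the vertices that takes every edge onto an edge. Preimages of independent sets are independent, so $G\to H$ implies $c(G)\ge c(H)$. Homomorphisms between the factors induce a homomorphism between the products.

A vertex $v\in Z\subseteq V(G)$ is \emph{isolated in $Z$} if no edge contained in $Z$ contains $v$. For graphs, the following exchange argument is used in \cite{z11}; see also \cite{zh}.

\begin{lemma}\label{exchange}
Let $w$ be an optimal measure on $V(G)$. If every vertex of $A\subseteq Z$ is isolated in $Z$, then
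\[w(A)\le\gamma(G)\,\big(1-w(Z)\big).\]
\end{lemma}

\begin{proof}
Let $I$ be a random independent set containing each vertex with probability at least $c=c(G)$. An edge inside $A\cup(I\cap Z)$ would lie in $Z$, hence avoid $A$, hence lie in $I$. So $A\cup(I\cap Z)$ is independent and has measure at most $c$. Taking expectations gives $w(A)+c\,(w(Z)-w(A))\le c$, which rearranges to the statement.
\end{proof}

For $U\subseteq V(G\times H)$, $x\in V(G)$ and $y\in V(H)$ we write
\[U^y=\{x'\,:\,(x',y)\in U\}\subseteq V(G)\qquad\textnormal{and}\qquad U_x=\{y'\,:\,(x,y')\in U\}\subseteq V(H).\]
Following Zhu \cite{z11}, we split an independent set $U$ into
\begin{equation}\label{part}
A=\{(x,y)\in U\,:\,x\textnormal{ is isolated in }U^y\}\qquad\textnormal{and}\qquad B=U\setminus A.
\end{equation}

\begin{lemma}\label{cross}
If $U$ is independent in $G\times H$ and $(x,y)\in B$, then $y$ is isolated in $U_x$.
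\end{lemma}

\begin{proof}
There is an edge $e$ of $G$ with $x\in e\subseteq U^y$. If $H$ had an edge $f$ with $y\in f\subseteq U_x$, then $(e\times\{y\})\cup(\{x\}\times f)$ would be a subset of $U$ with projections $e$ and $f$, that is, an edge of $G\times H$.
\end{proof}

For graphs, Zhu also shows that the neighborhoods of the sections of $A$ are disjoint from those of the sections of $B$. This is the step that is lost for hypergraphs, where both parts may be charged to the same vertices outside $U$.

\section{Proofs}\label{sec3}

Subsection~\ref{sub31} contains the lower bound, and Subsection~\ref{sub32} the counterexamples of every uniformity. In Subsection~\ref{sub33} we prove a lemma about dense sets of words, which is used in Subsection~\ref{sub34} to construct hypergraphs that approach the lower bound.

\subsection{Lower bound for $\chi_f(G\times H)$}\label{sub31}

\begin{theorem}\label{lower}
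All hypergraphs $H_1,\dots,H_q$ satisfy
\[\gamma(H_1\times\dots\times H_q)\le\gamma(H_1)+\dots+\gamma(H_q).\]
\end{theorem}

\begin{proof}
By induction it suffices to treat two factors $G$ and $H$. Let $w$ be the product of an optimal measure of $G$ and an optimal measure of $H$. Take an independent set $U$ of $G\times H$ and split it as in (\ref{part}). Applying Lemma~\ref{exchange} to $A^y\subseteq U^y$ and averaging over $y$, we get
\[w(A)\le\gamma(G)\,(1-w(U)).\]
By Lemma~\ref{cross} it also applies to $B_x\subseteq U_x$, and averaging over $x$ gives
\[w(B)\le\gamma(H)\,(1-w(U)).\]
Adding these, we obtain $w(U)\le\frac{\Gamma}{1+\Gamma}$ with $\Gamma=\gamma(G)+\gamma(H)$. Hence $c(G\times H)\le\frac{\Gamma}{1+\Gamma}$ by (\ref{dual}), that is, $\gamma(G\times H)\le\Gamma$.
\end{proof}

\subsection{Answer to Question \ref{equal}}\label{sub32}

We first note that a hypergraph can be made uniform at almost no cost.

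\begin{lemma}\label{uniform}
Suppose that every edge of $G$ has at most $r$ vertices, and let $\varepsilon>0$. Then there is an $r$-uniform hypergraph $G'$ with $G'\to G$ and $c(G')\le c(G)+\varepsilon$.
\end{lemma}

\begin{proof}
Take $N\ge\max\{r,r/\varepsilon\}$ and $V(G')=V(G)\times\{1,\dots,N\}$. The edges of $G'$ are the $r$-sets whose projection to $V(G)$ is an edge. Give $V(G')$ the product of an optimal measure of $G$ and the uniform measure. If $I$ is independent in $G'$, then the vertices of $G$ with at least $r$ copies in $I$ form an independent set of $G$. So $I$ has measure at most $c(G)+r/N$.
\end{proof}

\begin{theorem}\label{three}
There are $3$-uniform hypergraphs $H$ of arbitrarily large fractional chromatic number with $\chi_f(K_4\times H)<4$. For every $r\ge3$ there are $r$-uniform hypergraphs $G'$ and $H'$ with
\[\chi_f(G'\times H')<\min\{\chi_f(G'),\chi_f(H')\}.\]
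\end{theorem}

\begin{proof}
Let $V(H)=\mathbb F_3^d\times\mathbb F_3^d$, where $d$ is large. The edges of $H$ are the triples
\begin{equation}\label{triple}
\{(v,a_0),\ (v+u,a_1),\ (v+2u,a_2)\}
\end{equation}
in which $a_0,a_1,a_2$ are distinct and $a_i\cdot u\ne0$ for $i=0,1,2$.

\medskip

We begin with \textbf{the product}. Let $V(K_4)=\mathbb F_3\cup\{\infty\}$. For $b\in\mathbb F_3^d$ define $U\subseteq V(K_4\times H)$ by its sections,
\[U^{(v,a)}=\begin{cases}\{b\cdot v\}&\textnormal{ if }a\ne b,\\ \{b\cdot v,\ \infty\}&\textnormal{ if }a=b.\end{cases}\]
Consider a subset of $U$ whose projection to $H$ is the triple (\ref{triple}). If $b\cdot u=0$, then no $a_i$ equals $b$. The three sections are then the same singleton, so the projection to $K_4$ has one element. If $b\cdot u\ne0$, then the three sections are pairwise disjoint, since at most one $a_i$ equals $b$. In this case the projection has at least three elements. Thus $U$ is independent.

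Choose $b$ uniformly at random, and apply a uniformly random permutation of $V(K_4)$ to $U$. The resulting independent set contains each vertex with probability $(1+3^{-d})/4$. Therefore $\chi_f(K_4\times H)<4$.

\medskip

Next we show that \textbf{$\chi_f(H)$ tends to infinity with $d$}. By (\ref{dual}) it is enough to prove that, for fixed $\varepsilon>0$ and large $d$, every set $I\subseteq V(H)$ of density at least $2\varepsilon$ contains an edge. Put $L(v)=\{a:(v,a)\in I\}$ and $W=\{v:|L(v)|\ge\varepsilon3^d\}$. Then $|W|\ge\varepsilon3^d$.

Call $u$ \emph{bad} for $v\in W$ if at most two elements $a\in L(v)$ have $a\cdot u\ne0$. In that case $-u$ is also bad for $v$, and
\[\Big|\sum_{a\in L(v)}e^{2\pi i\,(a\cdot u)/3}\Big|\ge|L(v)|-4\ge\frac{|L(v)|}2.\]
By Parseval's identity, the squares of the left side add up to $3^d|L(v)|$ over all $u$. So at most $4/\varepsilon$ vectors are bad for $v$. Join two distinct points of $W$ if their difference is bad for one of them. This graph has average degree at most $8/\varepsilon$, hence it has an independent set $W'$ with $|W'|\ge\varepsilon3^d/(1+8/\varepsilon)$.

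A subset of $\mathbb F_3^d$ containing no affine line has $O(3^d/d)$ elements \cite{me}. So $W'$ contains points $v,v+u,v+2u$ with $u\ne0$, and $u$ is bad for none of them. There are thus at least three choices of $a_i\in L(v+iu)$ with $a_i\cdot u\ne0$ for each $i$. Choosing them distinct gives an edge inside $I$.

\medskip

Finally, fix $H$ with $\chi_f(H)\ge4$ and apply Lemma~\ref{uniform} to $K_4$ and to $H$, obtaining $G'$ and $H'$. We have $\chi_f(G'\times H')\le\chi_f(K_4\times H)<4$, while $\min\{\chi_f(G'),\chi_f(H')\}$ can be made arbitrarily close to~$4$.
\end{proof}

\subsection{A lemma on dense sets of words}\label{sub33}

We need two known facts about product spaces. Let $\Lambda$ be a finite probability space in which every point has probability at least $\lambda>0$, and give $\Lambda^n$ the product measure. A \emph{line} in direction $\ell$ is obtained by fixing all coordinates except the $\ell$th. Every $g:\Lambda^n\to\mathbb R$ has a unique orthogonal (Efron--Stein) decomposition $g=\sum_{S\subseteq[n]}g_S$, where $g_S$ depends only on the coordinates in $S$ and has mean zero in each of them. Here $[n]=\{1,\dots,n\}$.

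\begin{itemize}
\item[(F1)] (Hypercontractivity, see \cite[Chapter 10]{od}.) If $g_S=0$ whenever $|S|>k$, then $\|g\|_4^4\le C^k\|g\|_2^4$, where $C$ depends only on $\lambda$.
\item[(F2)] (Bourgain, Kahn, Kalai, Katznelson and Linial \cite{bkkkl}.) If $\Z\subseteq\Lambda^n$ has measure $p$, then for some $\ell$ the line in direction $\ell$ through a random point meets both $\Z$ and its complement with probability at least $c_0\,p(1-p)\frac{\log n}{n}$. Here $c_0>0$ is an absolute constant.
\end{itemize}

The next two lemmas are routine consequences. The first is an argument with low-degree influences, of the kind applied to graph powers in \cite{dfr}. The second is the coalition argument of Kahn, Kalai and Linial \cite{kkl}.

\begin{lemma}\label{stable}
For $0<\kappa<1$ there is a constant $K=K(\lambda,\kappa)$ with the following property. If $g:\Lambda^n\to\mathbb R$ satisfies $\sum_S(1-\kappa)^{-|S|}\|g_S\|_2^2\le1$, then there is a set $J_0$ of at most $K$ coordinates such that, with probability at least $1-\kappa/4$, a random $z$ satisfies $|g(z')-g(z)|<\kappa$ for every $z'$ obtained from $z$ by changing one coordinate outside $J_0$.
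\end{lemma}

\begin{proof}
For an integer $k$ to be chosen, put
\[u_\ell=\sum_{S\ni\ell,\ |S|\le k}g_S\qquad\textnormal{and}\qquad v_\ell=\sum_{S\ni\ell,\ |S|>k}g_S.\]
Then $\sum_\ell\|u_\ell\|_2^2\le k$ and $\sum_\ell\|v_\ell\|_2^2\le\max_{t>k}t(1-\kappa)^t$. For $\tau>0$ let $J_0=\{\ell:\|u_\ell\|_2^2>\tau\}$, so that $|J_0|\le k/\tau$.

The function $g-u_\ell-v_\ell$ is constant on the lines in direction $\ell$. So if changing $z_\ell$ can alter $g(z)$ by $\kappa$ or more, then the line through $z$ contains a point where $|u_\ell|\ge\kappa/4$ or $|v_\ell|\ge\kappa/4$. By Markov's inequality this has probability at most
\[\lambda^{-1}\Big((4/\kappa)^4\|u_\ell\|_4^4+(4/\kappa)^2\|v_\ell\|_2^2\Big).\]
By (F1), the sum of these bounds over $\ell\notin J_0$ is at most
\[\lambda^{-1}\Big((4/\kappa)^4C^k\tau k+(4/\kappa)^2\max_{t>k}t(1-\kappa)^t\Big).\]
This is below $\kappa/4$ if we first take $k$ large and then $\tau$ small.
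\end{proof}

\begin{lemma}\label{coalition}
Fix $\lambda,\delta,\xi>0$. For every $\Z\subseteq\Lambda^n$ of measure at least $\delta$ there is a set $J$ of $O(n/\log n)$ coordinates such that, with probability at least $1-\xi$, a random point agrees outside $J$ with some element of $\Z$.
\end{lemma}

\begin{proof}
Let $\Z^J$ be the set of points that agree outside $J$ with an element of $\Z$, and start with $J=\emptyset$. While $\Z^J$ has measure less than $1-\xi$, add to $J$ the coordinate given by (F2) for $\Z^J$. Every line in that direction which met $\Z^J$ is now contained in it, so the measure grows by at least $\lambda c_0\delta\xi\frac{\log n}n$. Hence the process stops after $O(n/\log n)$ steps.
\end{proof}

\medskip

Now fix an integer $m\ge1$ and real numbers $0\le h<1$ and $0<\beta<1$. On the alphabet $\Omega=\{0,1,\dots,m\}$ define the measure $\mu$ by $\mu(0)=\beta$ and $\mu(j)=(1-\beta)/m$ for $j\in[m]$. Its powers are also denoted by $\mu$. For a nonempty set $f\subseteq\Omega^n$ we say that a coordinate $\ell$ is
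\begin{itemize}
\item \emph{frozen} if all words of $f$ have the same nonzero symbol at $\ell$;
\item \emph{rich} if more than $hm$ different nonzero symbols occur at $\ell$ in the words of $f$.
\end{itemize}
Finally, put
\begin{equation}\label{theta}
\theta=\theta(\beta,h)=\frac{\beta}{1-h(1-\beta)}<1.
\end{equation}

\begin{lemma}\label{words}
Let $0<\eta<1$ and let $n$ be large enough in terms of $m,h,\beta,\eta$. Then every $\F\subseteq\Omega^n$ with $\mu(\F)\ge\theta+\eta$ has a nonempty subset $f$ in which every coordinate is frozen or rich, and at most $(\beta+\eta)n$ coordinates are not frozen.
\end{lemma}

\begin{proof}
We start with a \textbf{density increment}. Put $s=h(1-\beta)$, so that $\beta=(1-s)\theta$, and put $\sigma=(1-s)\eta/2$. Call $j\in[m]$ \emph{heavy} at $\ell$ if the section of $\F$ obtained by setting coordinate $\ell$ to $j$ has measure at least $\sigma$ in $\Omega^{n-1}$.

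Suppose that at most $hm$ symbols are heavy at some $\ell$. Let $d=\mu(\F)$, and let $d'$ be the largest measure of a section at $\ell$ by a nonzero symbol. Then $d\le\beta+sd'+\sigma$, so
\[sd'\ge sd+(1-s)(d-\theta)-\sigma\ge sd+\sigma.\]
Hence $s>0$ and $d'\ge d+\sigma$. We replace $\F$ by this section and repeat. There are at most $1/\sigma$ such steps, and each only fixes a coordinate that will be frozen in $f$. We may therefore assume that
\begin{equation}\label{heavy}
\textnormal{more than $hm$ symbols are heavy at every coordinate.}
\end{equation}

\medskip

Next we take a \textbf{random restriction}. Let $\kappa=\eta/2$ and $\Lambda=[m]\cup\{*\}$. Choose $y\in\Omega^n$ according to $\mu$, and independently mark each coordinate with probability $\kappa$. Define $z\in\Lambda^n$ by $z_\ell=*$ if $y_\ell=0$ or $\ell$ is marked, and $z_\ell=y_\ell$ otherwise. The law of $z$ is a product measure on $\Lambda^n$ whose factor does not depend on $n$ and gives each symbol positive probability. A word of $\Omega^n$ \emph{fits} $z$ if it agrees with $z$ wherever $z_\ell\ne*$. Let
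\[g(z)=\Pr[\,y\in\F\mid z\,].\]
Then $g(z)>0$ if and only if some word of $\F$ fits $z$.

We check that Lemma~\ref{stable} applies to $g$. For $\psi:\Omega\to\mathbb R$ let $T\psi=\E[\psi(y_1)\mid z_1]$. The operator $T$ preserves constants and means. If $\psi$ has mean zero, then $\|T\psi\|_2^2\le(1-\kappa)\|\psi\|_2^2$. Indeed, conditioning also on the mark can only increase the norm, and the conditional expectation then equals $0$ if the coordinate is marked and $\psi(y_1)$ if it is not. Now $g=T^{\otimes n}\varphi$, where $\varphi$ is the indicator of $\F$. Therefore $\|g_S\|_2^2\le(1-\kappa)^{|S|}\|\varphi_S\|_2^2$ for every $S$, and $\sum_S\|\varphi_S\|_2^2\le1$. So Lemma~\ref{stable} gives a set $J_0$ whose size is bounded independently of $n$.

For $\ell\in J_0$ and $j$ heavy at $\ell$, let $\Z_{\ell,j}$ consist of those $z$ that are fitted by some word of $\F$ with symbol $j$ at $\ell$. Since $y$ always fits $z$, this set has measure at least $\sigma(1-\beta)/m$. Apply Lemma~\ref{coalition} to each of these boundedly many sets, with $\xi=\kappa/(4m(K+1))$. Let $J$ be the union of $J_0$ and all the sets obtained. Then $|J|=o(n)$.

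Consider the following four events.
\begin{itemize}
\item[(i)] $g(z)\ge\kappa$.
\item[(ii)] Changing any one coordinate of $z$ outside $J_0$ alters $g(z)$ by less than $\kappa$.
\item[(iii)] For each of the sets $\Z_{\ell,j}$, the point $z$ agrees outside $J$ with one of its elements.
\item[(iv)] The set $R=J\cup\{\ell:z_\ell=*\}$ has at most $(\beta+\eta)n$ elements.
\end{itemize}
Since $0\le g\le1$ and $\E g=\mu(\F)\ge2\kappa$, event (i) has probability at least $\kappa$. Each of (ii) and (iii) fails with probability at most $\kappa/4$. Event (iv) fails with probability $o(1)$, because $\Pr[z_\ell=*]\le\beta+\eta/2$. So for large $n$ we can fix a point $z$ satisfying all four.

\medskip

We claim that \textbf{the required set} is
\[f=\{y\in\F\,:\,y_\ell=z_\ell\textnormal{ for every }\ell\notin R\}.\]
It is nonempty by (i), and the coordinates outside $R$ are frozen. In view of (iv), it remains to show that every $\ell\in R$ is rich.

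Let $\ell\in R\setminus J_0$ and $j\in[m]$, and obtain $z'$ from $z$ by putting $j$ at $\ell$. By (i) and (ii) we have $g(z')>0$, so some word of $\F$ fits $z'$. This word lies in $f$ and has $j$ at $\ell$. Hence all $m>hm$ nonzero symbols occur at $\ell$.

Let $\ell\in J_0$, and let $j$ be heavy at $\ell$. By (iii), some word of $\F$ with $j$ at $\ell$ fits a point that agrees with $z$ outside $J\subseteq R$. This word lies in $f$. Hence $\ell$ is rich by (\ref{heavy}).
\end{proof}

\subsection{Answer to Question \ref{exact}}\label{sub34}

We add the factors one at a time. For the induction we need to control both how often a fractional coloring covers a vertex and how often it touches an edge. A \emph{$(p,h)$-system} in a hypergraph $P$ is a sequence $I_1,\dots,I_m$ of independent sets, $m\ge1$, such that every vertex lies in at least $pm$ of them and every edge meets at most $hm$ of them. Its existence implies $c(P)\ge p$.

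To start the induction we allow one exception to our conventions, the hypergraph $P_0$ consisting of one vertex which is itself an edge. It has the $(0,0)$-system $I_1=\emptyset$, and $P_0\times H$ is isomorphic to $H$.

\begin{lemma}\label{step}
Suppose that $P$ has a $(p,h)$-system, where $0\le h<1$. For every $0<\beta<1$ and $\varepsilon>0$ there is a hypergraph $H$ such that $c(H)\le\theta(\beta,h)+\varepsilon$ and $P\times H$ has a
\[\big(\beta+(1-\beta)p-\varepsilon,\ \ \beta+(1-\beta)h+\varepsilon\big)\textnormal{-system}.\]
\end{lemma}

\begin{proof}
Let $I_1,\dots,I_m$ be the given system, and put $I_0=V(P)$. We use $\Omega$, $\mu$ and $\theta$ from the previous subsection. Choose $0<\eta<\min\{\varepsilon/2,\ \beta,\ (1-\theta)/2\}$, and let $n$ be large.

For $y\in\Omega^n$ let $n_j(y)$ be the number of occurrences of $j$ in $y$. The vertices of $H$ are the words satisfying
\begin{equation}\label{typical}
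\sum_{j\in\Omega}\Big|\frac{n_j(y)}n-\mu(j)\Big|\le\eta.
\end{equation}
A nonempty set of vertices is an edge if all its coordinates are frozen or rich, and at most $(\beta+\eta)n$ of them are not frozen. Every vertex contains the symbol $0$, since $\eta<\beta$, so no singleton is an edge.

By Lemma~\ref{words}, every independent set of $H$ has $\mu$-measure less than $\theta+\eta$. By the law of large numbers, $\mu(V(H))\to1$. So $H$ has an edge, and (\ref{dual}), applied to $\mu$ conditioned on $V(H)$, gives $c(H)\le\theta+2\eta\le\theta+\varepsilon$.

\medskip

For $\ell\in[n]$ define
\[U(\ell)=\{(x,y)\in V(P\times H)\,:\,x\in I_{y_\ell}\}.\]
We first check that \textbf{$U(\ell)$ is independent}. Suppose it contains an edge with projections $e$ and $f$. If $\ell$ is frozen in $f$ with symbol $j$, then $e\subseteq I_j$, although $I_j$ is independent. If $\ell$ is rich, then $e$ meets $I_j$ for each of the more than $hm$ nonzero symbols $j$ occurring at $\ell$. This is also impossible.

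It remains to count. A \textbf{vertex} $(x,y)$ lies in $\sum_{j:\,x\in I_j}n_j(y)$ of the sets $U(\ell)$. The symbols $j\in\Omega$ with $x\in I_j$ have total measure at least $\beta+(1-\beta)p$. So by (\ref{typical}) the count is at least $(\beta+(1-\beta)p-\eta)n$.

Take an \textbf{edge} of $P\times H$ with projections $e$ and $f$, and fix $y\in f$. If the edge meets $U(\ell)$ and $\ell$ is frozen in $f$, then $y_\ell$ is a nonzero symbol $j$ with $I_j\cap e\ne\emptyset$. These symbols have total measure at most $(1-\beta)h$, so by (\ref{typical}) there are at most $((1-\beta)h+\eta)n$ such coordinates. At most $(\beta+\eta)n$ coordinates are not frozen. Altogether the edge meets at most $(\beta+(1-\beta)h+2\eta)n$ of the sets $U(\ell)$. Thus $U(1),\dots,U(n)$ is the required system.
\end{proof}

\begin{theorem}\label{main}
For every $q\ge1$ and all real numbers $k_1,\dots,k_q>1$,
\[\Phi(k_1,\dots,k_q)=1+\left(\sum_{i=1}^q\frac1{k_i-1}\right)^{-1}.\]
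The infimum is the same if the factors are required to be $r$-uniform with a common value of $r$, which is not fixed in advance.
\end{theorem}

\begin{proof}
Theorem~\ref{lower} shows that $\Phi$ is at least the stated value. For the other direction, define $0=p_0<p_1<\dots<p_q<1$ and $\beta_1,\dots,\beta_q\in(0,1)$ by
\[\frac{p_i}{1-p_i}=\sum_{j=1}^i\frac1{k_j-1}\qquad\textnormal{and}\qquad p_i=\beta_i+(1-\beta_i)p_{i-1}.\]
By (\ref{theta}), the number $\theta_i=\theta(\beta_i,p_{i-1})$ satisfies
\[\frac{\theta_i}{1-\theta_i}=\frac{\beta_i}{(1-\beta_i)(1-p_{i-1})}=\frac{p_i}{1-p_i}-\frac{p_{i-1}}{1-p_{i-1}}=\frac1{k_i-1},\]
so $\theta_i=1/k_i$.

We claim that for each $1\le i\le q$ and every $\varepsilon>0$ there are hypergraphs $H_1,\dots,H_i$ with $c(H_j)\le1/k_j+\varepsilon$ for $j\le i$ whose product has a $(p_i-\varepsilon,\,p_i+\varepsilon)$-system. For $i=1$ this is Lemma~\ref{step} applied to $P_0$ and $\beta_1$. For $i>1$, take the hypergraphs given by the claim for $i-1$ with an error $\varepsilon'<\min\{\varepsilon,1-p_{i-1}\}$. Apply Lemma~\ref{step} to their product, with $\beta=\beta_i$ and error $\varepsilon'$. Since $\theta(\beta_i,h)$ is continuous in $h$, the claim follows when $\varepsilon'$ is small enough.

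For $i=q$ we get $c(H_1\times\dots\times H_q)\ge p_q-\varepsilon$. By Lemma~\ref{uniform} we may replace the factors by $r$-uniform ones, where $r$ is the largest edge size. This increases each $c(H_j)$ by at most $\varepsilon$ and does not decrease $c$ of the product.

Carry out this construction for numbers $k_i'>k_i$ in place of $k_i$. For small $\varepsilon$ the factors satisfy $\chi_f(H_i)\ge k_i$. Letting $\varepsilon\to0$ we obtain
\[\Phi(k_1,\dots,k_q)\le1+\left(\sum_{i=1}^q\frac1{k'_i-1}\right)^{-1},\]
and letting $k_i'\to k_i$ completes the proof.
\end{proof}

\section{Further consequences}\label{sec4}

Taking $k_1=\dots=k_q=k$ in Theorem~\ref{main} gives $\Phi(k,\dots,k)=1+\frac{k-1}q$. For two factors, all hypergraphs thus satisfy
\[\chi(G\times H)\ge\chi_f(G\times H)\ge\frac{1+\min\{\chi_f(G),\chi_f(H)\}}2,\]
which extends Tardif's inequality \cite{t01} to hypergraphs. If the number of factors is unrestricted, nothing remains of (\ref{frac}).

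\begin{corollary}\label{many}
For every $k$ and every $\varepsilon>0$ there are hypergraphs $H_1,\dots,H_q$ with $\chi_f(H_i)>k$ for all $i$ and $\chi_f(H_1\times\dots\times H_q)<1+\varepsilon$.
\end{corollary}

Let $i(G)$ be the largest proportion of the vertices of $G$ that form an independent set. The \emph{ultimate categorical independence ratio} $A(G)=\lim_{n\to\infty}i(G^{\times n})$ was introduced for graphs by Brown, Nowakowski and Rall \cite{bnr}. The sequence is nondecreasing for hypergraphs too, so the definition applies to them. Let
\[a(G)=\max\frac{|X|}{|X|+|V(G)\setminus Z|},\]
where $\emptyset\ne X\subseteq Z\subseteq V(G)$ and every vertex of $X$ is isolated in $Z$. For a graph the best choice of $V(G)\setminus Z$ is the neighborhood of $X$, so this is the expansion parameter of Alon and Lubetzky \cite{al}. Answering their question, T\'oth \cite{toth} proved that $A(G)=a(G)$ for every graph with $a(G)\le\frac12$. For hypergraphs the two parameters can be as far apart as possible.

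\begin{corollary}
For every $\varepsilon>0$ there is a hypergraph $G$ with $a(G)<\varepsilon$ and $A(G)>1-\varepsilon$.
\end{corollary}

\begin{proof}
By Corollary~\ref{many}, choose $H_1,\dots,H_q$ with $c(H_i)<\varepsilon$ whose product $P$ has $c(P)>1-\varepsilon$. Let $w_i$ be a rational optimal measure of $H_i$, and let $N$ be a common denominator. Form $G_i$ by replacing each vertex $v$ of $H_i$ with $Nw_i(v)$ copies. The edges of $G_i$ are the sets consisting of one copy of each vertex of an edge of $H_i$.

Then $G_i\to H_i$, and independent sets of $G_i$ project to independent sets of $H_i$. Hence $c(H_i)\le c(G_i)\le i(G_i)\le c(H_i)$, so the uniform measure is optimal for $G_i$. Lemma~\ref{exchange} gives $a(G_i)\le c(G_i)<\varepsilon$. Summing over the parts, we see that the disjoint union $G$ of $G_1,\dots,G_q$ has $a(G)<\varepsilon$.

The power $G^{\times n}$ is the disjoint union of the products $G_{i_1}\times\dots\times G_{i_n}$. Those in which all $q$ indices occur have a homomorphism to $P$, and so have independence ratio at least $c(P)$. The proportion of the vertices lying in them tends to $1$. Therefore $A(G)\ge c(P)>1-\varepsilon$.
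\end{proof}

The edges in the proof of Theorem~\ref{main} grow as the error tends to $0$. For each fixed $r\ge3$, Theorem~\ref{three} shows that (\ref{frac}) fails, but we have not determined the best lower bound within the class of $r$-uniform hypergraphs.

\end{document}
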